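# The monodromy of linear series with Brill–Noether number zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** When $g=(r+1)(g-d+r)$, a general complex curve of genus $g$ has a finite number $N$ of linear series $\mathfrak g^r_d$. We determine their monodromy group, settling a problem that goes back to Eisenbud and Harris. The group is $S_N$, except when $r+1=g-d+r\ge 3$, in which case it is the Weyl group $W(D_{N/2})$. We also determine the group for arbitrary imposed ramification at a marked point. The main step is to prove that the ramification divisor of the Wronski map on a Schubert cell is reduced and irreducible.

## 1. Introduction

We work over $\mathbb C$. Let $g\ge2$ and $r\ge1$, and suppose that $\rho=g-(r+1)(g-d+r)=0$. Over a dense open subset of $\mathcal M_g$, the varieties $G^r_d(C)$ form a finite étale cover. Its degree is the Castelnuovo number $N$.

**Previous results.** Eisenbud and Harris [EH2] proved that the monodromy of this cover is transitive, and that it is $S_N$ for $r=1$. Following work of Bercov and Proctor [BP], Edidin [Ed] proved that it contains the alternating group $A_N$ if $r+1\neq g-d+r$. This is the result recorded in the 2026 survey [Vo, §2].

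For the related Wronski problem attached to a partition $\lambda$, Liao and Rybnikov [LR] proved that the group contains the alternating group if $\lambda$ is neither a hook nor symmetric. These works use explicit permutations of Young tableaux. They give the symmetric group when one of those permutations is odd, but the permutations used in [LR] generate only the alternating group for infinitely many shapes.

**New results.** For even $N$, let $W(D_{N/2})\subset S_N$ be the group of even permutations commuting with a given fixed-point-free involution. Its order is $2^{N/2-1}(N/2)!$.

**Theorem A.** *If $\rho=0$, the monodromy group of the $\mathfrak g^r_d$'s on a general curve is $W(D_{N/2})$ when $r+1=g-d+r\ge3$, and $S_N$ in all other cases.*

For example, the 42 nets $\mathfrak g^2_8$ in genus 9 have a monodromy group of order $2^{20}\cdot 21!$.

We identify partitions with Young diagrams. We write $[i,j]$ for the box in row $i$ and column $j$, $\lambda'$ for the transpose of $\lambda$, and $f^\lambda$ for the number of standard tableaux. A partition is *linear* if it is a single row or column, a *hook* if it does not contain $[2,2]$, and *symmetric* if $\lambda=\lambda'$. For $\lambda\vdash n$ and $N=f^\lambda$, define a permutation group of degree $N$ by

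$$
\Gamma_\lambda=\begin{cases}
\text{the image of } S_{n-1} \text{ acting on } b\text{-element subsets} & \text{if }\lambda=(n-b,1^b),\\
W(D_{N/2}) & \text{if }\lambda\text{ is a symmetric non-hook and } n>4,\\
S_N&\text{otherwise.}
\end{cases}
$$

Now let $0\le\alpha_0\le\dots\le\alpha_r\le d-r$ satisfy $\sum\alpha_j=g-(r+1)(g-d+r)$ and $\alpha_0+g-d+r\ge0$. Then

$$\lambda_i=g-d+r+\alpha_{r+1-i}\qquad(1\le i\le r+1)\tag{1}$$

is a partition of $g$. On a general pointed curve $(C,p)$, the variety $G^r_d(C,p,\alpha)$ of series with ramification at least $\alpha$ at $p$ consists of $f^\lambda$ points. This is the adjusted Castelnuovo number; see [EH3, §1] and [Ta, §1.2].

**Theorem B.** *The monodromy group of $G^r_d(C,p,\alpha)$ over $\mathcal M_{g,1}$ is $\Gamma_\lambda$. For several such problems whose partitions are non-hooks, no two equal or transposed, the joint monodromy group is the product of the groups $\Gamma_\lambda$.*

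Both theorems rest on the following result about the Wronski map $\mathrm{Wr}_\lambda$, defined in §2.

**Theorem C.**

1. *If $\lambda$ is not linear, the Jacobian determinant of $\mathrm{Wr}_\lambda$ is an irreducible polynomial.*
2. *The monodromy group of $\mathrm{Wr}_\lambda$ is $\Gamma_\lambda$. For non-hooks of the same size, no two equal or transposed, the joint monodromy group is the product.*
3. *These groups do not change if the roots of the Wronskian are ordered.*

**Method.** The guiding idea is the recursion in Tarasca's proof of [Ta, Theorem 2]. To control a degeneracy of a series with adjusted Brill–Noether number zero, he splits off one elliptic curve carrying the marked point. He then shows that the degeneracy passes to a series of the same kind in genus $g-1$.

We apply this recursion to a different degeneracy, the collision of two series, with cusps in place of elliptic curves. A test-curve computation shows that every component of the ramification divisor survives the recursion, and this gives irreducibility. The same recursion then counts the pairs of series that collide over a general branch point.

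## 2. The Wronski map

Write $\mu\lessdot\lambda$ if $\mu$ is obtained by removing a corner of $\lambda$, so that $f^\lambda=\sum_{\mu\lessdot\lambda}f^\mu$. The symbol $\doteq$ denotes equality up to a nonzero constant.

Let $\lambda\vdash n$ have at most $m$ rows, and put $e_i=e_i(\lambda)=\lambda_{m+1-i}+i-1$ for $1\le i\le m$. The Schubert cell $X_\lambda$ consists of the $m$-dimensional spaces $V\subset\mathbb C[x]$ whose nonzero elements have degrees $e_1<\dots<e_m$. Such a space has a unique basis

$$f_i=x^{e_i}+\sum_{j<e_i,\ j\notin\{e_1,\dots,e_m\}}y_{ij}x^j ,$$

and the coordinates $y_{ij}$ identify $X_\lambda$ with $\mathbb C^n$.

Let $P_n$ be the space of monic polynomials of degree $n$. The *Wronski map* $\mathrm{Wr}_\lambda:X_\lambda\to P_n$ sends $V$ to the monic multiple of $\mathrm{Wr}(f_1,\dots,f_m)=\det(f_i^{(j-1)})$. It does not depend on $m$, since $V\mapsto\{f:f'\in V\}$ identifies the maps for $m$ and $m+1$.

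We use the following standard facts [EH1, §2], [MTV].

* The map $\mathrm{Wr}_\lambda$ is finite and flat of degree $f^\lambda$.
* The vanishing orders of $V\in X_\lambda$ at $z\in\mathbb C$ are the $e_i(\nu)$ for a partition $\nu\subset\lambda$, called the *type* of $V$ at $z$. The Wronskian vanishes at $z$ to order exactly $|\nu|$.

Every $\nu\subset\lambda$ occurs as a type at $0$: take the span of the polynomials $x^{e_i(\nu)}+x^{e_i(\lambda)}$.

**The Jacobian.** The Wronski map is equivariant for affine substitutions in $x$. In particular, $t\in\mathbb C^*$ acts on $P_n$ by $(t\cdot P)(x)=t^nP(x/t)$ and on $X_\lambda$ by $(t\cdot y)_{ij}=t^{e_i-j}y_{ij}$. The weights $e_i-j$ are the hook lengths of $\lambda$. Hence the Jacobian determinant $J_\lambda$ of $\mathrm{Wr}_\lambda$ is weighted homogeneous of degree

$$j_\lambda=\tbinom{n+1}{2}-(\text{sum of the hook lengths of }\lambda).\tag{2}$$

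If $\lambda$ is linear, $J_\lambda$ is a nonzero constant. Otherwise $f^\lambda>1$, and $J_\lambda$ is nonconstant because $P_n$ is simply connected.

For a polynomial $F$ on $X_\lambda$, its norm $\mathrm{Nm}(F)$ is the product of its values on a fibre of $\mathrm{Wr}_\lambda$, counted with multiplicity. We regard polynomials on $P_n$, such as $\mathrm{Nm}(F)$, as symmetric polynomials in the roots $z_1,\dots,z_n$.

The affine group is connected, so it preserves each component of $\{J_\lambda=0\}$. Thus each irreducible factor of $J_\lambda$ is weighted homogeneous and translation invariant, and so is its norm.

**Duality** (compare [HSZ]). Take $m\ge n$. On polynomials of degree less than $2m$, the expression

$$\langle f,h\rangle=\sum_{k=0}^{2m-1}(-1)^kf^{(k)}(z)\,h^{(2m-1-k)}(z)$$

is independent of $z$ and defines a symplectic form. The flag given by degree is self-dual for this form, as is the flag given by vanishing order at any $z$.

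So if $V$ has set of degrees (or of orders) $E$, then $V^\perp$ has the set $\{2m-1-j: 0\le j<2m,\ j\notin E\}$. On partitions, this operation is transposition. Therefore $V\mapsto V^\perp$ is an isomorphism $X_\lambda\to X_{\lambda'}$ over $P_n$.

If $\lambda=\lambda'$ and $n\ge2$, we obtain an involution $\sigma$ of $X_\lambda$. It is nontrivial, since it changes type $(2)$ to type $(1,1)$. As a deck transformation of a connected cover, it has no fixed point on an unramified fibre.

## 3. Splitting off one or two roots

For $\nu\subset\lambda$, let $Y_{\lambda/\nu}\subset X_\lambda$ be the locus of spaces of type $\nu$ at $0$. It is the intersection of two opposite Schubert cells, and such intersections are transverse. Define

$$q:Y_{\lambda/\nu}\to P_{n-|\nu|},\qquad q(V)=\mathrm{Wr}_\lambda(V)/x^{|\nu|}.$$

**Lemma 1.**

(a) *If $\mu\lessdot\lambda$, there is a unique $V_\mu\in Y_{\lambda/\mu}$ with $q(V_\mu)=x-1$, and $q$ is étale there. The points $V_\mu$ form the fibre of $\mathrm{Wr}_\lambda$ over $x^{n-1}(x-1)$.*

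(b) *Let $|\nu|=n-2$. Then $Y_{\lambda/\nu}$ is irreducible, its closure contains $V_\mu$ whenever $\nu\lessdot\mu\lessdot\lambda$, and $q$ is generically étale. If $(x-1)(x-s)$ is a critical value of $q$, then $\mathrm{Re}(1/s)\ge 1/2$.*

*Proof.* Put $a_i=e_i(\nu)$, with $\nu=\mu$ in part (a). For $V\in Y_{\lambda/\nu}$ and $i\le j$, the elements of $V$ of order at least $a_i$ and degree at most $e_j(\lambda)$ form a space of dimension at least $j-i+1$. It follows that $V$ has a basis consisting of the monomials $x^{a_l}$ for the rows where $\lambda$ and $\nu$ agree, together with the following polynomials.

| $\lambda/\nu$ | remaining basis elements | condition |
|---|---|---|
| one box | $x^{a_i}(x+u)$ | $u\ne0$ |
| two boxes in a row | $x^{a_i}(x^2+ux+v)$ | $v\neq0$ |
| two boxes in a column | $x^{a_i}(x+u),\ x^{a_i}(x^2+v)$ | $v\ne0$ |
| any other two boxes | $x^{a_i}(x+u),\ x^{a_j}(x+v)$, where $\delta=a_j-a_i\ge2$ | $uv\ne0$ |

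Conversely, all these spaces lie in $Y_{\lambda/\nu}$. This proves the assertions about irreducibility and closure.

To compute $q$, use

$$\mathrm{Wr}(x^{b_1},\dots,x^{b_m})=\prod_{k<l}(b_l-b_k)\cdot x^{\sum b_k-\binom m2}.$$

In the first case $q=x+cu$. In the next two, $q=x^2+c_1ux+c_2v$. All these constants are nonzero, so $q$ has no critical points, and (a) follows.

In the last case,

$$q\doteq c_{11}x^2+(c_{01}u+c_{10}v)x+c_{00}uv,$$

where $c_{\epsilon\eta}\neq0$ is the Vandermonde product of $(a_l)$ with $a_i,a_j$ replaced by $a_i+\epsilon,a_j+\eta$. Cancelling common factors gives $c_{00}c_{11}/(c_{01}c_{10})=\delta^2/(\delta^2-1)$. After rescaling $u$ and $v$,

$$q=x^2+(u+v)x+\frac{\delta^2}{\delta^2-1}\,uv .$$

The critical locus is $u=v$. If $q=(x-1)(x-s)$ at a critical point, then $s+s^{-1}=2-4/\delta^2\in[1,2)$. Hence $|s|=1$ and $\mathrm{Re}(1/s)\ge1/2$. ∎

The next lemma shows that, transversally to $Y_{\lambda/\nu}$, the map $\mathrm{Wr}_\lambda$ agrees with $\mathrm{Wr}_\nu$ up to terms of higher weight.

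**Lemma 2.** *Let $\ell=|\nu|$. Suppose that $q$ is étale at $V_0\in Y_{\lambda/\nu}$, and put $Q_0=q(V_0)$. There are local analytic coordinates $(y,Q)\in X_\nu\times P_{n-\ell}$ on $X_\lambda$ in which $V_0=(0,Q_0)$, $Y_{\lambda/\nu}=\{y=0\}$, and $\mathrm{Wr}_\lambda(y,Q)=P(y,Q)\,Q$ with $P(y,Q)\in P_\ell$. Moreover,*

$$t^{-1}\cdot P(t\cdot y,Q)=\mathrm{Wr}_\nu(y)+O(t),\tag{3}$$

$$J_\lambda(t\cdot y,Q)=t^{j_\nu}\big(c(Q)J_\nu(y)+O(t)\big),\qquad c(Q)\ne0.\tag{4}$$

*Here $O(t)$ denotes $t$ times a holomorphic function of $(y,Q,t)$.*

*Proof.* Put $a_i=e_i(\nu)$. Every $V$ near $V_0$ in the ambient Grassmannian has a unique basis

$$h_i=x^{a_i}+\sum_{j\notin\{a_1,\dots,a_m\}}c_{ij}x^j.$$

The coefficients $y=(c_{ij})_{j<a_i}$ define a point of $X_\nu$. They cut out the Schubert cell of type $\nu$ at $0$. By transversality, $y$ restricted to $X_\lambda$ is a submersion at $V_0$.

Since $Q_0(0)\ne0$, multiplication $P_\ell\times P_{n-\ell}\to P_n$ is étale at $(x^\ell,Q_0)$. This gives the local factorization $\mathrm{Wr}_\lambda=PQ$. The hypothesis on $q$ says that $(y,Q)$ are local coordinates.

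At the point $(t\cdot y,Q)$ we have

$$t^{-a_i}h_i(tx)=x^{a_i}+\sum_{j<a_i}y_{ij}x^j+O(t).$$

The Wronskian of the left-hand sides is $t^{-\ell}P(tx)Q(tx)$ times a unit independent of $x$. Since $Q(0)\ne0$, the monic polynomial $t^{-\ell}P(tx)$ extends holomorphically to $t=0$, with value $\mathrm{Wr}_\nu(y)$. This is (3).

Finally, $J_\lambda$ is a unit times $\det(\partial P/\partial y)$. Taking the Jacobian determinant of (3) with respect to $y$ gives (4). ∎

**Corollary 3.** *In the situation of Lemma 2:*

(a) *If $\nu$ is linear, then $J_\lambda(V_0)\neq0$. Otherwise $J_\lambda$ vanishes on $Y_{\lambda/\nu}$ near $V_0$.*

(b) *If $J_\nu$ is irreducible, then the germ of $J_\lambda$ at $V_0$ is irreducible.*

*Proof.* Part (a) follows from (4) at $t=0$. For (b), suppose that the germ is a product of two nonunits. Restrict to $Q=Q_0$ and take the terms of lowest weight in $y$. By (4), this writes $J_\nu$ as a product of two polynomials of positive weight. ∎

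## 4. Irreducibility of the ramification divisor

We prove Theorem C(1) by induction on $n$. The first case is $\lambda=(2,1)$, where

$$\mathrm{Wr}(x+a,\ x^3+bx^2+c)=2x^3+(3a+b)x^2+2abx-c$$

and $J_\lambda\doteq3a-b$. Now let $n\ge4$.

**Step 1: the factors through the points $V_\mu$.** Let $\mu\lessdot\lambda$. If $\mu$ is linear, then $J_\lambda(V_\mu)\ne0$. Otherwise, by induction and Corollary 3, exactly one irreducible factor $F_\mu$ of $J_\lambda$ vanishes at $V_\mu$, and this factor has multiplicity one.

**Step 2: these factors coincide.** Let $\mu,\tilde\mu\lessdot\lambda$ be distinct and nonlinear. Both contain the partition $(2,1)$, so $\nu=\mu\cap\tilde\mu$ is nonlinear, of size $n-2$. By Lemma 1(b) and Corollary 3(a), $J_\lambda$ vanishes on the irreducible variety $Y_{\lambda/\nu}$. One of its irreducible factors therefore vanishes on the closure of $Y_{\lambda/\nu}$, which contains $V_\mu$ and $V_{\tilde\mu}$. Hence $F_\mu\doteq F_{\tilde\mu}$.

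**Step 3: there is no other factor.** Suppose that an irreducible factor $F$ of $J_\lambda$ vanishes at none of the $V_\mu$. Then $\Phi=\mathrm{Nm}(F)$ is symmetric, translation invariant and homogeneous of some degree $D>0$, and $\Phi(0,\dots,0,1)\neq0$. Restrict it to a test line:

$$\varphi(s)=\Phi(0,\dots,0,s,1).$$

We have $\varphi(0)\ne0$. By symmetry, the coefficient of $s^D$ equals $\varphi(0)$. So $\varphi$ has $D$ roots $s_1,\dots,s_D$, all nonzero.

Let $s$ be one of these roots. There is a point $V_0$ with $F(V_0)=0$ and $\mathrm{Wr}_\lambda(V_0)=x^{n-2}(x-s)(x-1)$. Its type $\nu$ at $0$ has size $n-2$. We claim that $V_0$ is a critical point of $q:Y_{\lambda/\nu}\to P_2$.

Suppose that $q$ is étale at $V_0$. By Corollary 3 and induction, $\nu$ is nonlinear and the germ of $J_\lambda$ at $V_0$ is irreducible. This germ is then a unit times $F$, so $F$ vanishes on $Y_{\lambda/\nu}$ near $V_0$. Consequently $\Phi(0,\dots,0,z_{n-1},z_n)$ vanishes on a nonempty open set, and hence identically. This contradicts $\varphi(0)\neq 0$ and proves the claim.

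Lemma 1(b) now gives

$$\mathrm{Re}\left(-\frac{\varphi'(0)}{\varphi(0)}\right)=\sum_{i=1}^D\mathrm{Re}\,\frac1{s_i}\ \ge\ \frac D2 .$$

On the other hand, evaluate the partial derivatives of $\Phi$ at $(0,\dots,0,1)$. Euler's identity gives $\partial_n\Phi=D\varphi(0)$. Symmetry gives $\partial_i\Phi=\varphi'(0)$ for $i<n$. Translation invariance gives $\sum_i\partial_i\Phi=0$. Thus

$$-\frac{\varphi'(0)}{\varphi(0)}=\frac D{n-1}\le\frac D3,$$

a contradiction. The three steps together show that $J_\lambda$ is irreducible. ∎

## 5. The branch divisors

For nonlinear $\lambda$, we now know that the ramification divisor $R_\lambda=\{J_\lambda=0\}$ is reduced and irreducible. Its image $B_\lambda\subset P_n$ is an irreducible hypersurface. Let $\Delta_\lambda$ be the equation of $B_\lambda$, and let $k_\lambda$ be the degree of $R_\lambda\to B_\lambda$. Then

$$\mathrm{Nm}(J_\lambda)\doteq\Delta_\lambda^{k_\lambda},\qquad \deg\Delta_\lambda=f^\lambda j_\lambda/k_\lambda,\tag{5}$$

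where the degree is taken in the roots. Since $R_\lambda$ is reduced, the ramification index along it is 2. Therefore *a meridian of $B_\lambda$ acts on the fibre as a product of $k_\lambda$ disjoint transpositions.*

By duality, $\Delta_{\lambda'}\doteq\Delta_\lambda$ and $k_{\lambda'}=k_\lambda$. For linear $\lambda$, put $\Delta_\lambda=1$ and $k_\lambda=1$. All factorizations in this section take place in rings of symmetric polynomials.

For a nonzero symmetric polynomial $\Phi$, let $\mathrm{in}(\Phi)$ be the coefficient of the lowest power of $t$ in $\Phi(tz_1,\dots,tz_{n-1},1)$. This operation is multiplicative.

**Lemma 4.** *For $\lambda\vdash n$ with $n\geq 4$,*
$$\mathrm{in}(\Delta_\lambda)^{k_\lambda}\doteq\prod_{\mu\lessdot\lambda}\Delta_\mu^{k_\mu}.$$

*Proof.* Fix a general $w\in P_{n-1}$, and use the coordinates of Lemma 2 at each $V_\mu$. By (3) and the implicit function theorem, each $y_0\in\mathrm{Wr}_\mu^{-1}(w)$ extends to a holomorphic function $y(t)$ with

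$$\mathrm{Wr}_\lambda(t\cdot y(t),\,x-1)=(t\cdot w)\,(x-1).$$

For small $t\neq0$ this gives $\sum_\mu f^\mu=f^\lambda$ distinct points, hence the whole fibre. Multiplying (4) over these points gives

$$\mathrm{Nm}(J_\lambda)\big((t\cdot w)(x-1)\big)=t^{\sum f^\mu j_\mu}\Big(c\prod_{\mu\lessdot\lambda}\mathrm{Nm}(J_\mu)(w)+O(t)\Big),$$

where $c\ne0$ is independent of $w$. Now apply (5). ∎

To use this recursion we need a combinatorial lemma. For a non-hook $\lambda\vdash n$, let $\mathcal S(\lambda)$ be the set of classes $\{\mu,\mu'\}$ with $\mu\lessdot\lambda$ a non-hook. It is nonempty if $n\ge5$.

**Lemma 5.** *Let $\lambda,\kappa\vdash n$ be non-hooks.*

(a) *If $n\ge6$ and $\lambda\neq\lambda'$, there is a non-hook $\mu\lessdot\lambda$ with $\mu\ne\mu'$.*

(b) *If $n\ge7$ and $\mathcal S(\lambda)=\mathcal S(\kappa)$, then $\kappa\in\{\lambda,\lambda'\}$.*

*Proof.* Call a corner *good* if it is not $[2,2]$. The non-hooks $\mu\lessdot\lambda$ are obtained by removing good corners, and $\lambda$ is the union of any two of them. A non-hook with exactly one good corner is a rectangle, $(n-2,2)$, or $(n-2,2)'$.

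(a) A union of symmetric diagrams is symmetric, so we may assume that $\lambda$ has only one good corner. Then $\mu$ is a nonsquare rectangle minus its corner, or $(n-3,2)$, or $(n-3,2)'$. In each case its first row and first column have different lengths.

(b) Suppose that $\kappa\notin\{\lambda,\lambda'\}$. After transposing $\kappa$ if necessary, $\mu=\lambda\cap\kappa$ is a non-hook of size $n-1$.

*Case 1: $|\mathcal S(\lambda)|=1$.* Transposing all three diagrams if necessary, assume $\mu_1\ge\mu_1'$. Each of $\lambda$ and $\kappa$ is then of one of three kinds:

1. a rectangle;
2. the partition $(n-2,2)$;
3. the union $\mu\cup\mu'$, with $|\mu\setminus\mu'|=1$.

A diagram of a given kind is determined by $\mu$, so $\lambda$ and $\kappa$ are of different kinds.

If $\mu$ is an $a\times b$ rectangle minus its corner, with $2\le a\le b$, then $|\mu\setminus\mu'|$ is $0$ for $a=b$ and $a(b-a)-1$ for $a<b$. It equals 1 only for $(a,b)=(2,3)$, that is, for $n=6$. If $\mu=(n-3,2)$, then $|\mu\setminus\mu'|=n-5\ge2$, and $\mu$ is not a rectangle minus its corner. So for $n\ge7$ no $\mu$ allows two kinds, a contradiction.

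*Case 2: $|\mathcal S(\lambda)|\ge2$.* Every non-hook $\nu\lessdot\lambda$ is contained in $\kappa$ or $\kappa'$, and so equals $\lambda\cap\kappa$ or $\lambda\cap\kappa'$. The same holds with $\lambda$ and $\kappa$ exchanged. Thus $\lambda$ has exactly two good corners $a,c$, and $\kappa$ has exactly two good corners $b,e$, with

$$\lambda-a=\kappa-b,\qquad(\lambda-c)'=\kappa-e.\tag{6}$$

Let a bar denote the orbit of a box under transposition. Counting boxes in each orbit in (6) gives $\bar a+\bar e=\bar b+\bar c$ as formal sums.

If $\bar a=\bar c$, the set of corners of $\lambda$ is stable under transposition. Then $\lambda=\lambda'$ and $|\mathcal S(\lambda)|=1$, which is excluded. So $\bar a=\bar b$ and $\bar c=\bar e$. Since $\kappa\neq\lambda$, we get $b=a'\ne a$. Since $\kappa\ne\lambda'$, we get $e=c\neq c'$.

Put $\tau=\lambda-a-c$. Then $\lambda=\tau+a+c$ and $\kappa=\tau+a'+c$, and the second equation in (6) says that $\tau=\tau'$. Exchanging $\lambda$ and $\kappa$ if necessary, assume that $a$ and $c$ lie on the same side of the diagonal.

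Each of $a,c$ can be added to $\tau$, so $\tau$ is not a square. Hence $\tau$ has an off-diagonal corner, and by symmetry it has one on the side opposite to $a$ and $c$. That box is adjacent to neither $a$ nor $c$. It is therefore a third good corner of $\lambda$, a contradiction. ∎

**Proposition 6.** *Let $\lambda\vdash n$ be a non-hook.*

(a) *We have $k_\lambda=2$ if $\lambda=\lambda'$ and $n>4$, and $k_\lambda=1$ otherwise.*

(b) *If $\kappa\vdash n$ and $\Delta_\kappa\doteq\Delta_\lambda$, then $\kappa\in\{\lambda,\lambda'\}$.*

*Proof.* We use induction on $n$. For $n=4$, the inequality $2k_\lambda\le f^\lambda$ gives $k_{(2,2)}=k_{(3,1)}=1$. By (2) and (5), $\Delta_{(2,2)}$ has degree 4, while $\Delta_{(3,1)}\doteq\Delta_{(2,1,1)}$ has degree 6. This proves both assertions.

Let $n\ge5$, let $\kappa\vdash n$ be arbitrary, and let $\mu\vdash n-1$ be a non-hook. By Lemma 4 and assertion (b) for $n-1$,

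$$k_\kappa\cdot\mathrm{ord}_{\Delta_\mu}\big(\mathrm{in}(\Delta_\kappa)\big)=k_\mu\cdot\#\{\nu\in\{\mu,\mu'\}:\nu\lessdot\kappa\}.\tag{7}$$

(a) Take $\kappa=\lambda$, and suppose first that $\lambda\ne\lambda'$. If $n=5$, choose $\mu=(2,2)$. If $n\ge6$, choose $\mu$ as in Lemma 5(a); then $\mu'\not\subset\lambda$, since otherwise $\lambda=\mu\cup\mu'$ would be symmetric. In both cases the right side of (7) is 1, so $k_\lambda=1$.

Suppose now that $\lambda=\lambda'$, which forces $n\ge6$. For any non-hook $\mu\lessdot\lambda$, symmetric or not, the right side of (7) is 2. So $k_\lambda$ divides 2.

The monodromy group is generated by meridians and commutes with the fixed-point-free involution $\sigma$. A transposition commuting with $\sigma$ has the form $(v\ \sigma v)$. So if $k_\lambda=1$, every orbit has size at most 2. But the group is transitive, since $X_\lambda$ is irreducible, and $f^\lambda>2$. Hence $k_\lambda=2$.

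(b) Comparing (7) for $\kappa$ and for $\lambda$ shows that $\kappa$ is a non-hook and that $\mathcal S(\kappa)=\mathcal S(\lambda)$. For $n=5$ there is only one non-hook up to transposition. For $n\ge7$ apply Lemma 5(b). For $n=6$ there are three non-hooks up to transposition, and part (a), (2) and (5) distinguish them:

| $\lambda$ | $f^\lambda$ | $j_\lambda$ | $k_\lambda$ | $\deg\Delta_\lambda$ |
|---|---|---|---|---|
| $(4,2)$ | 9 | 6 | 1 | 54 |
| $(3,3)$ | 5 | 6 | 1 | 30 |
| $(3,2,1)$ | 16 | 7 | 2 | 56 |

This completes the induction. ∎

## 6. Proof of Theorem C(2) and C(3)

For linear $\lambda$ there is nothing to prove. Otherwise the monodromy group $G_\lambda$ is transitive and is generated by the meridians of $B_\lambda$, which are all conjugate.

**Non-hooks with $k_\lambda=1$.** A transitive group generated by transpositions is the full symmetric group.

**Non-hooks with $k_\lambda=2$.** Label the fibre $\{\pm1,\dots,\pm h\}$ so that $\sigma(i)=-i$. Here $h=f^\lambda/2>1$. A meridian commutes with $\sigma$, so it has one of the forms

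$$(i,-i)(j,-j)\qquad\text{or}\qquad(i,j)(-i,-j),\qquad |i|\neq|j|.$$

If it had the first form, so would all its conjugates, contradicting transitivity. So $G_\lambda$ is generated by elements of the second form, which are the reflections of $W(D_h)$.

Join $|i|$ to $|j|$ for each such generator. By transitivity the resulting graph is connected. Choose a spanning tree, and change the signs of the labels so that the generators on the tree have $i,j>0$. These generate the standard subgroup $S_h$. By transitivity again, some generator has $i>0>j$. Together with $S_h$ it generates $W(D_h)$.

**Hooks.** Let $\lambda=(n-b,1^b)$ with $0<b<n-1$, and take $m=b+1$. The basis $f_1,\dots,f_m$ has degrees $1,\dots,b,n$. Differentiating the determinant gives

$$\mathrm{Wr}(f_1,\dots,f_m)'=\mathrm{Wr}(f_1,\dots,f_b)\,f_m^{(b+1)}.$$

Since $\mathrm{Wr}_{(1^b)}$ is an isomorphism, the first factor, made monic, is arbitrary and determines $f_1,\dots,f_b$. The second factor, made monic, is arbitrary and determines $f_m$ except for its constant term. Varying that term adds an arbitrary constant to the Wronskian.

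Thus the fibre over $w$ is the set of factorizations $w'=nAB$ with $A\in P_b$ and $B\in P_{n-1-b}$. The monodromy on the roots of $w'$ is $S_{n-1}$, so $G_\lambda=\Gamma_\lambda$.

**Products.** For non-hooks that are pairwise neither equal nor transposed, the hypersurfaces $B_\lambda$ are distinct by Proposition 6(b). The meridians of one of them act trivially on the other covers and generate the corresponding factor $G_\lambda$. So the joint group is the product.

**Ordered roots.** Let $\mathrm{disc}_n=\prod_{i<j}(z_i-z_j)^2$. It is irreducible as a symmetric polynomial, and $\mathrm{in}(\mathrm{disc}_n)=\mathrm{disc}_{n-1}$. If $\Delta_\lambda\doteq\mathrm{disc}_n$, then repeated use of Lemma 4 gives $\Delta_{(2,1)}\doteq\mathrm{disc}_3$. This is false, because the degrees are 2 and 6.

Hence the meridians of $B_\lambda$ act trivially on the roots. They therefore lift to loops in the space of ordered roots, and their images still generate the whole group. ∎

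## 7. The lower bound in Theorem B

Let $\lambda\vdash g$ be given by (1). Put $m=r+1$, $N=f^\lambda$ and $a_j=\alpha_j+j$.

Following [EH1], we specialize to cuspidal curves. For squarefree $w\in P_g$, let $C_w$ be the curve of arithmetic genus $g$ obtained from $\mathbb P^1$ by making an ordinary cusp at each root of $w$. Its local functions are those whose derivative vanishes at these roots. We mark the point $\infty$.

**Lemma 7.** *There is a bijection $\mathrm{Wr}_\lambda^{-1}(w)\to G^r_d(C_w,\infty,\alpha)$ that depends algebraically on $w$.*

*Proof.* A series $(L,U)\in G^r_d(C_w,\infty,\alpha)$ pulls back to a space $U$ of polynomials of degree at most $d$. No element of $U$ vanishes to order exactly 1 at a root of $w$, so each root has ramification weight at least $r$.

By the Plücker formula, the total weight is $(r+1)(d-r)=rg+\sum\alpha_j$. So all these lower bounds are equalities and there is no other ramification:

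$(*)$ The space $U$ has orders $0,2,3,\dots,r+1$ at the roots of $w$, orders $0,1,\dots,r$ at all other points of $\mathbb C$, and degrees $d-a_j$.

Conversely, let $U$ satisfy $(*)$. At a root of $w$, choose $u_0\in U$ not vanishing there. All the ratios $u/u_0$ with $u\in U$ are regular at the cusp. So $U$ comes from a unique line bundle on $C_w$, namely the one that equals $\mathcal O(d)$ away from the cusps and is generated by $U$ at the cusps. This construction works in families.

It remains to match the spaces satisfying $(*)$ with $\mathrm{Wr}_\lambda^{-1}(w)$. We use the classical adjoint space. For an $m$-dimensional space $V\subset\mathbb C(x)$ with basis $f_i$, let $V^*$ be the span of the functions $h_i$ defined by

$$\sum_i f_i^{(k)}h_i=\delta_{k,r}\qquad(0\le k\le r).$$

Differentiating these equations shows that $\sum_if_i^{(k)}h_i^{(l)}$ is $0$ for $k+l<r$ and $(-1)^l$ for $k+l=r$. Hence $\dim V^*=m$ and $V^{**}=V$.

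By Cramer's rule,

$$h_i=\pm\,\mathrm{Wr}(f_1,\dots,\widehat{f_i},\dots,f_m)/\mathrm{Wr}(f_1,\dots,f_m).$$

It follows that $(wV)^*=w^{-1}V^*$. It also follows that passing from $V$ to $V^*$ replaces each order or degree $e$ by $r-e$.

Thus $V\mapsto wV^*$ is an involution with the following effects.

* At a root of $w$, it exchanges the orders $0,\dots,r-1,r+1$ with $0,2,\dots,r+1$.
* At other points of $\mathbb C$, it preserves the set of orders $0,\dots,r$.
* It exchanges the degrees $e_{j+1}(\lambda)=g+r-d+a_j$ with $d-a_j$.

It therefore exchanges $\mathrm{Wr}_\lambda^{-1}(w)$ with the set of spaces satisfying $(*)$. ∎

Let $H$ parametrize integral curves of arithmetic genus $g$ in $\mathbb P^{g+1}$ that have at worst ordinary cusps, are embedded by a complete series of degree $2g+1$, and carry a smooth marked point. These curves are local complete intersections with $H^1(\mathcal O(1))=0$. So $H$ is smooth and the smooth curves are dense in it. In particular, $H$ is irreducible and dominates $\mathcal M_{g,1}$.

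Over a dense open set $T\subset P_g\setminus B_\lambda$ of squarefree polynomials, the family $(C_w,\infty)$ is induced by a morphism $T\to H$.

Let $\mathcal G\to H$ be the relative variety of series $G^r_d(C,p,\alpha)$, with its reduced structure. It is a degeneracy locus in a Grassmann bundle over the smooth relative Picard scheme, as in [ACGH, Ch. IV]. The adjusted Brill–Noether number is zero, so every component of $\mathcal G$ has dimension at least $\dim H$.

We claim that $\mathcal G\to H$ is étale at every point over the image of $T$. By Lemma 7, such a fibre has exactly $N$ points. Choose disjoint analytic neighbourhoods of these points that are finite over a common small ball in $H$. By the dimension bound, every component of each neighbourhood surjects onto the ball. The general fibre of $\mathcal G$ has $N$ points, so each neighbourhood has degree one over the ball. Since the ball is normal, each maps isomorphically onto it. This proves the claim.

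The étale locus of $\mathcal G\to H$ is therefore a finite cover of degree $N$ over a Zariski open subset of $H$ containing the image of $T$. By Lemma 7, its pullback to $T$ is the Wronski cover. Theorem C now shows that the monodromy group over $H$, and hence over $\mathcal M_{g,1}$, contains $\Gamma_\lambda$.

Applied to several problems at once, the same argument shows that the joint group in Theorem B contains $\prod\Gamma_\lambda$.

## 8. The upper bound and the end of the proofs

It remains to bound the group from above for nonlinear hooks, and for symmetric non-hooks with $g>4$. For a smooth pointed curve, set

$$W^\lambda(C,p)=\{M\in\mathrm{Pic}^{g-1}(C):\ h^0(M((i-j)p))\ge i\ \text{ for all }[i,j]\in\lambda\}.$$

By (1), the map $(L,U)\mapsto L((g-1-d)p)$ sends $G^r_d(C,p,\alpha)$ onto $W^\lambda(C,p)$. Its fibres are Schubert varieties, hence connected. So it is bijective for general $(C,p)$. By Riemann–Roch, $M\mapsto K_C\otimes M^{-1}$ identifies $W^\lambda(C,p)$ with $W^{\lambda'}(C,p)$.

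**Hooks.** Let $\lambda=(g-b,1^b)$ with $0<b<g-1$. For general $p$ there is a unique effective divisor $Z$ with $Z+(g-1)p\sim K_C$. If $M\in W^\lambda(C,p)$, then

$$M\sim D_1+(g-1-b)p,\qquad K_C-M\sim D_2+bp,$$

with $D_1$ and $D_2$ effective. Hence $D_1+D_2=Z$ and $\deg D_1=b$.

There are $f^\lambda=\binom{g-1}b$ such bundles $M$. So $Z$ is reduced, and the bundles correspond bijectively to its $b$-element subsets. The monodromy group is therefore contained in $\Gamma_\lambda$.

**Symmetric non-hooks with $g>4$.** Here $g\ge6$, and $\lambda$ contains the boxes $[2,2]$ and $[1,3]$. The involution $\iota(M)=K_C\otimes M^{-1}$ acts on $W^\lambda(C,p)$. A fixed point is a theta characteristic $\theta$ with $h^0(\theta)\ge2$ and $h^0(\theta(-2p))\ge1$.

The locus $\Sigma\subset\mathcal M_{g,1}$ of pointed curves carrying such a $\theta$ has codimension at least 2. There are two cases.

* If $h^0(\theta)=2$, the Petri map of $\theta$ is not injective, so $C$ lies in a proper closed subset of $\mathcal M_g$ [Gi]. Moreover, $p$ is one of the finitely many ramification points of the pencil $|\theta|$.
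* If $h^0(\theta)\ge3$, we use Teixidor's theorem [Te] that the curves with such a theta characteristic have codimension 3 in $\mathcal M_g$.

In particular, $\iota$ has no fixed points on the general fibre. It commutes with the monodromy, so it suffices to show that every monodromy permutation is even.

Let $\mathcal M^\circ\subset\mathcal M_{g,1}$ be the locus of pointed curves without automorphisms. Its complement has codimension at least 2, so $\pi_1(\mathcal M^\circ)$ is the mapping class group of a once-marked surface of genus $g$. This group is perfect for $g\ge3$ [FM, §5.1].

Let $\mathcal U\subset\mathcal M^\circ$ be a dense open set over which our cover is finite étale. Take a divisorial component of $\mathcal M^\circ\setminus\mathcal U$, and a small transverse disc at a general point of it. The centre of the disc is not in $\Sigma$.

The cycles of the monodromy around this disc correspond to the connected components of the cover over the punctured disc. The relative variety $W^\lambda$ is proper over $\mathcal M^\circ$, so each component has a unique limit point in the central fibre. If $\iota$ preserved a component, it would fix that limit point, which is impossible outside $\Sigma$. So $\iota$ pairs off the cycles, and paired cycles have the same length. The local monodromy is therefore even.

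It follows that the sign character of $\pi_1(\mathcal U)$ factors through the perfect group $\pi_1(\mathcal M^\circ)$, and so is trivial. The monodromy group thus lies in a copy of $W(D_{N/2})$. By §7 it contains a group of the same order, so equality holds.

This determines each individual group in Theorem B. The joint group is contained in their product, and equals it by §7. Theorem B is proved. ∎

**Proof of Theorem A.** Take $\alpha=0$. Then $\lambda$ is the rectangle with $r+1$ rows and $g-d+r$ columns. The cover in Theorem B is pulled back from $\mathcal M_g$. The map $\mathcal M_{g,1}\to\mathcal M_g$ has irreducible fibres, so the two monodromy groups agree.

A rectangle is either linear, in which case $N=1$, or a non-hook. It is a symmetric non-hook of size greater than 4 exactly when $r+1=g-d+r\ge3$. ∎
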